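# Generalization of polynomial Support Vector Machines at large training sets, without the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard margin polynomial Support Vector Machines are studied on realizable tasks with Gaussian inputs, keeping all the correlations among the features. Let $D$ be the number of features and $M$ the number of examples. We prove that the generalization error is $(c_*+o(1))D/M$, with $c_*\approx0.50049$, when the input dimension and $M/D$ both diverge, at arbitrary rates. This holds at every degree, for the usual kernels, and for a class of teachers that contains every polynomial with a random perturbation of top degree. We also obtain the margin and the number of support vectors. The law found by Risau-Gusman and Gordon for a Gaussian model of the quadratic machine is thus established for actual machines. At fixed input dimension $N$ we show that their model fails. When a quadratic machine learns a linear rule, its fraction of quadratic weight decays like $1/\ln M$ instead of $1/M^2$, and $N$ of its features cost $1/M$ each instead of $c_*/M$.

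## I. Introduction

A classifier trained on examples is judged by its generalization error $\epsilon_g$, the probability of mislabelling a new pattern. A polynomial Support Vector Machine (SVM) [1] maps an input of dimension $N$ to $D$ polynomial features, and separates the $M$ training patterns by the hyperplane of largest margin. When the rule is realizable, a leave-one-out argument bounds the mean error by $D/(M+1)$. The value that the error actually takes is harder to determine.

Statistical Mechanics gave this value for the perceptron [2], and later for models of polynomial SVMs [3,4]. Risau-Gusman and Gordon [5] described a finite quadratic machine by two blocks of independent Gaussian features. Their replica calculation gives a crossover from a fast regime to a slow one, which ends in the law

$$\epsilon_g\simeq0.500489\,D/M \tag{1}$$

for every teacher and every normalization of the features. The true features are neither Gaussian nor independent, since all of them are functions of only $N$ numbers. In [5] the replacement was supported by simulations.

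Much has since been proved for bounded $M/D$. The maximal margin problem is solved for Gaussian features [6]. Gaussian equivalence is known for random feature models, with regularized losses [7] and with a hard margin [8]. For regularized losses with $M$ of order $N^2$ it holds in a conditional form, and can fail otherwise [9]. Recent work treats convex losses under a Poincaré inequality [10], and the feasibility threshold of ellipsoid fitting, which involves quadratic features [11]. These results keep the ratio of examples to parameters bounded, and those on the test error have an additive remainder $o(1)$. They do not reach the regime of (1), where the error itself vanishes. Distribution-free bounds [12,13] hold in that regime, but do not identify the constant.

In this paper we prove (1) for actual polynomial features of any degree, with vanishing *relative* error and no upper limit on $M$ (Theorem 1). We then solve the quadratic machine with a linear teacher at fixed $N$ and large $M$, and find that the correlations neglected in [5] change the answer (Theorem 2). To our knowledge both results are new.

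Several tools are borrowed. The cavity expansion follows El Karoui [14]. Normal approximation of polynomials is the Malliavin–Stein method [15], used for learning problems in [9]. We pass from approximate to exact constraints with a restricted isometry estimate [16] and Oliveira's sampling argument [17]; restricted eigenvalues play a related role in [8]. Poisson limits of linear programs are known from extremal regression [18], and our rescaling of extreme patterns is the one used for Gaussian polytopes [19]. The main new step is to show that the machine saturates the bound of Campi and Garatti [12], and that this saturation determines its weights.

Section II sets up the model and carries out the cavity calculation. Section III states and proves the two theorems. Their meaning and limits are examined in Section IV, and Section V concludes.

## II. The model

The patterns $x^1,\dots,x^M$ are independent standard Gaussian vectors in $\mathbb R^N$. We write $\|g\|^2=E\,g(x)^2$, and orthogonality refers to this norm. The degree $k\ge1$ is fixed. A machine is a $D$-dimensional space $\mathcal V$ of polynomials of degree at most $k$, with a Euclidean norm $\|\cdot\|_K$, the length of the weight vector. The teacher is $f\in\mathcal V$ with $\|f\|=1$, and the labels are $\tau=\operatorname{sign}f(x)$. The student and its error are

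$$\hat g=\arg\min\{\|g\|_K:\ g\in\mathcal V,\ \tau_i\,g(x^i)\ge1\text{ for all }i\},\qquad \epsilon_g=P_x(\tau\hat g(x)\le0). \tag{2}$$

The margin is $\kappa_{\max}=1/\|\hat g\|_K$. We denote by $M_{SV}$ the number of patterns whose removal changes $\hat g$. The *quadratic machine* of [5], with normalizing factor $a$, is

$$g=w\cdot x+x^TAx,\qquad \|g\|_K^2=|w|^2+a^{-2}\|A\|_{HS}^2, \tag{3}$$

where $A$ is symmetric and $HS$ denotes the Hilbert–Schmidt norm.

Except in Theorem 2, we let $N\to\infty$ and assume, for some fixed $\eta>0$, that

$$D\ge N^{k-1+\eta},\qquad \frac{M}{\mathcal KD}\to\infty,\qquad \mathcal K:=\max_{g\in\mathcal V\setminus\{0\}}\frac{\|g\|_K}{\|f\|_K\|g\|}\ge1. \tag{4}$$

We call the teachers *regular* if, with constants $C_0,c_0>0$ independent of $N$,

$$E|\nabla f|^{-10}\le C_0,\qquad E[g^2\delta(f)]\ge c_0\|g\|^2\quad\text{for all }g\in\mathcal V,\ g\perp f. \tag{5}$$

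The first condition makes the decision surface smooth in a quantitative sense. The second says that this surface determines $f$. We assume (4) and (5) throughout this section. In Section III we check that randomly perturbed teachers are regular, with $\mathcal K=O(1)$.

Below, $c$ and $C$ are positive constants independent of $N$ and $M$, and $Z$ is a standard Gaussian variable. We use hypercontractivity [15] freely: every $L^q$ norm of a polynomial $P$ of bounded degree, or of $|\nabla P|$, is at most $C\|P\|$.

We also use the following theorem of [12]. Consider a program in $d$ variables with a linear objective, a closed convex domain and $M$ i.i.d. convex constraints. Assume that each subproblem has a unique solution and a feasible set with nonempty interior. Then the probability $V$ that the solution violates a new constraint satisfies $P(V>\epsilon)\le P(\mathrm{Bin}(M,\epsilon)\le d-1)$. Problem (2) has this form with $d=D+1$, if we minimize $s$ over $\|g\|_K\le s$. Hence $\epsilon_1:=P_x(\tau\hat g<1)\ge\epsilon_g$ obeys

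$$P(\epsilon_1>\epsilon)\le P(\mathrm{Bin}(M,\epsilon)\le D). \tag{6}$$

By the Chernoff bound, $M\epsilon_1/D$ is uniformly integrable, and is at most $1+o(1)$ in probability when $D\to\infty$.

### Patterns near the decision surface

**Lemma 1.** *For polynomials $P$ and $g$ of bounded degree, with $g$ real and $\|g\|$ bounded,*

$$|E[Pe^{i(g+\theta f)}]|\le C\|P\|/(1+\theta^2). \tag{7}$$

*Hence $s\mapsto E[Pe^{ig}\delta(f-s)]$ is bounded and $\frac12$-Hölder, with constants $C\|P\|$.*

*Proof.* Put $\Gamma=|\nabla f|^2$. Since $i\theta e^{i\theta f}=\Gamma^{-1}\nabla f\cdot\nabla e^{i\theta f}$, Gaussian integration by parts gives

$$i\theta E[P\Gamma^{-j}e^{i(g+\theta f)}]=E[\tilde P\,\Gamma^{-j-2}e^{i(g+\theta f)}],$$

$$\tilde P=\Gamma\big[(x\cdot\nabla f-\nabla^2f)P-\nabla f\cdot\nabla P-iP\,\nabla f\cdot\nabla g\big]+(j+1)P\,\nabla f\cdot\nabla\Gamma .$$

Here $\|\tilde P\|\le C\|P\|$. Use this for $j=0$ and then $j=2$, and apply Hölder's inequality with $E\Gamma^{-5}\le C_0$. The integrations are justified by replacing $\Gamma$ with $\Gamma+\epsilon$ in the denominators and using dominated convergence. The last assertion follows by Fourier inversion. ∎

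Let $p_0=E\,\delta(f)$. For a unit $g\perp f$ we have $c_0^2\le p_0\,E[g^4\delta(f)]$, so $c\le p_0\le C$. Put $m=D-1$, and let $z(x)\in\mathbb R^m$ list an orthonormal basis of $\mathcal V\cap f^\perp$. Define

$$h=\frac m{Mp_0}\to0,\qquad t=\frac{|f(x)|}h,\qquad v=-\tau z(x).$$

The student $g_w=f+h\,w\cdot z$ then satisfies

$$\tau g_w(x)=h\,(t-v\cdot w). \tag{8}$$

Let $E_T$ be the expectation conditioned on $t\le T$.

**Lemma 2.** *The following hold with constants independent of $T\ge1$.*

*(a) We have $c\le(M/m)P(t\le T)\le CT$, and $E_T|P|^q\le C_q\|P\|^q$ for polynomials of bounded degree. For bounded $\kappa$ and $w$,*

$$\tfrac Mm E\big[1+(\kappa-t+v\cdot w)^2;\ T<t\le\kappa+v\cdot w\big]\le CT^{-4}. \tag{9}$$

*(b) For fixed $T$, $(M/m)P(t\le T)\to2T$. For a bounded sequence $w$, any limit law of $(t,v\cdot w)$ under $E_T$ is the product of the uniform law on $[0,T]$ and a symmetric law. The latter does not depend on $T$, and its variance is at least $c\lim|w|^2$.*

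*(c) For symmetric $A$ with $\|A\|_{op}\le1$, $\ E_T|v^TAv-\operatorname{tr}A|^q\le C_q(mN^{-\eta/2})^q$.*

*Proof.* By Lemma 1, $c\min(s,1)\le P(|f|\le s)\le Cs$ and $E[P^{2q};|f|\le s]\le C\min(s,1)\|P\|^{2q}$. This gives the first two claims of (a). The integrand in (9) is at most $C(1+(z\cdot w)^2)^4t^{-5}\mathbf 1_{t>T}$, and Lemma 1 allows us to integrate it over $t$.

For bounded $\varphi$, the Hölder continuity in Lemma 1 gives

$$\tfrac Mm E[\varphi(t)e^{iv\cdot w};t\le T]=\frac2{p_0}\operatorname{Re}E[e^{iz\cdot w}\delta(f)]\int_0^T\varphi\,dt+o(1). \tag{10}$$

In the same way $E_T(v\cdot w)^2=E[(z\cdot w)^2\delta(f)]/p_0+o(1)$. With (5) and (a), this proves (b).

For (c), let $S(x)=\sum_\alpha\nabla e_\alpha\nabla e_\alpha^T$, summed over an orthonormal basis of all polynomials of degree at most $k$. This matrix does not depend on the basis, so it is rotation equivariant. It therefore has $x$ as an eigenvector and is scalar on $x^\perp$, whence

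$$\|S\|_{op}\le\frac{\operatorname{tr}S}{N-1}+\frac{x^TSx}{|x|^2}.$$

Each element of the product Hermite basis involves at most $k$ coordinates, so both numerators are $O(N^k)$ in every $L^q$. Thus $\|S\|_{op}=O(N^{k-1})$ in $L^2$. The Gaussian Poincaré inequality gives

$$\|z^TAz-\operatorname{tr}A\|^2\le4E[\|S\|_{op}|z|^2]\le CN^{k-1}m\le Cm^2N^{-\eta}.$$

Now apply (a) to this polynomial. ∎

Let $U$ be a polynomial of degree at most $k$. For $1\le l<k$, let $F_l(U)$ be its symmetric tensor of Hermite coefficients of degree $k$, arranged as an $N^l\times N^{k-l}$ matrix. We call a bounded sequence $U$ *diffuse* if its Hermite components of degree less than $k$ tend to zero and $\|F_l(U)\|_{op}\to0$ for each $l$. A vector $u$ is called diffuse if $u\cdot z$ is.

**Lemma 3.** *A diffuse $U$ is asymptotically centered Gaussian. It is asymptotically independent of any finite family of polynomials $g$ of degree at most $k$ with $\|g\|$ bounded and $E[Ug]\to0$. If $u$ is diffuse, $w$ is bounded and $u\cdot w\to0$, then under $E_T$, for fixed $T$, $v\cdot u$ is asymptotically $N(0,|u|^2)$ and independent of $(t,v\cdot w)$.*

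*Proof.* The product formula for Hermite expansions [15] writes $\nabla U\cdot\nabla g$ as a bounded number of contractions. The full contraction is $kE[Ug]+o(1)$. Each of the others is bounded by $C\|F_l(U)\|_{op}\|g\|$, or involves a lower component of $U$. So $\nabla U\cdot\nabla g-kE[Ug]\to0$ in $L^2$ for every bounded $g$ of degree at most $k$, including $g=U$. Also $x\cdot\nabla U-\nabla^2U-kU\to0$.

If $E[Ug]\to0$, integration by parts now shows that $\varphi(s)=Ee^{i(sU+g)}$ satisfies $\varphi'=-s\|U\|^2\varphi+o(1)$. Hence $\varphi(s)=e^{-s^2\|U\|^2/2}\varphi(0)+o(1)$. This proves the first two claims. For the last, take $g=z\cdot w+\theta f$, integrate over $\theta$ using the domination (7), and insert the result in (10). ∎

Lemmas 2(b) and 3 hold for all deterministic sequences. By passing to subsequences, they also hold in probability for random vectors independent of the pattern.

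### The cavity equations

Let $I_j(s)=E(s+Z)_+^j$, so that $I_j'=jI_{j-1}$ and $I_3=sI_2+2I_1$. On $s\ge0$ the function $I_3-3sI_2$ is initially positive, has derivative $-6sI_1$, and tends to $-\infty$. So $3s/(2I_3(s))$ has a unique maximizer $s_*$, at which $I_1=s_*I_2$ and $I_3=3I_1$. Define

$$r_*=\frac1{2I_1(s_*)},\qquad \kappa_*=s_*r_*=\max_{s>0}\frac{3s}{2I_3(s)},\qquad c_*=\sqrt{\frac2\pi}\,r_*. \tag{11}$$

Their values are $s_*\approx0.6388$, $r_*\approx0.6273$, $\kappa_*\approx0.4007$ and $c_*\approx0.50049$. We have

$$\tfrac23E(\kappa_*+r_*Z)_+^3=r_*^2,\qquad 2E(\kappa_*+r_*Z)_+=1. \tag{12}$$

Since $s_*$ is unique, $r_*$ is the only nonnegative solution of the first equation.

Fix $T\ge2$, and number the patterns with $t\le T$ as $1,\dots,n$. Let $u$ minimize

$$L(w)=\frac{|w|^2}2+\frac1m\sum_{i\le n}\ell(\kappa_*-t_i+v_i\cdot w),\qquad \ell(y)=\frac{T^7}3\,y_+^3. \tag{13}$$

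**Lemma 4.** *For fixed $T$, $u$ is diffuse in probability. With probability tending to one, $\big||u|-r_*\big|\le\delta_T$, where $\delta_T\to0$ as $T\to\infty$. For every $\epsilon>0$,*

$$P\Big(\sum_{i\le n}(\kappa_*-t_i+v_i\cdot u)_+^2>\epsilon m\Big)\le T^{-4}/\epsilon+o(1).$$

*Proof.* Constants may depend on $T$ in this proof. Since $n/m\to2T$ in probability, we condition on a sequence of values of $n$ with this limit. The $n$ patterns are then i.i.d. with law $E_T$, and $|u|^2\le2L(0)\le C$.

Write $X\prec Y$ if every $L^q$ norm of $X$ is at most $Ym^{o(1)}$. This relation is preserved by products and by maxima over $O(m)$ indices. Lemma 2 gives $|v_i|\prec\sqrt m$. The matrix Chernoff inequality [20], after truncation at $|v_i|^2\le2m$, gives $\|\sum_i v_iv_i^T\|_{op}\prec m$.

*Removing one pattern.* Let $u^{(i)}$ minimize (13) without pattern $i$, and let $H_i\succeq I$ be the Hessian of that problem at $u^{(i)}$. Put

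$$y_i=\kappa_*-t_i+v_i\cdot u^{(i)},\qquad \chi_i=v_i^TH_i^{-1}v_i/m.$$

All moments of $y_i$ are bounded. For $\chi\ge0$, let $\xi(y,\chi)$ solve $\xi+\chi\ell'(\xi)=y$, and put $\psi(y,\chi)=\ell'(\xi)$. The function $\psi$ is nondecreasing in $y$. The functions $\xi$, $\psi$ and $\partial_y\psi=\ell''(\xi)/(1+\chi\ell''(\xi))$ have local Lipschitz constants of polynomial growth.

Set $\Delta_i=-\psi(y_i,\chi_i)H_i^{-1}v_i/m$. The terms of first order cancel in the gradient, which leaves

$$\nabla L(u^{(i)}+\Delta_i)=\frac1m\sum_{j\ne i}e_jv_j,\qquad |e_j|\le C(v_j\cdot\Delta_i)^2.$$

Since $v_i$ is independent of $H_i^{-1}v_j$, we have $v_j\cdot\Delta_i\prec m^{-1/2}$. The gradient is thus $\prec1/m$, and strong convexity gives

$$|u-u^{(i)}-\Delta_i|\prec1/m. \tag{14}$$

Let $H$ be the Hessian of $L$ at $u$. By (14), up to errors $\prec m^{-1/2}$,

$$\kappa_*-t_i+v_i\cdot u=\xi(y_i,\chi_i),\qquad H=H_i+\ell''(\xi(y_i,\chi_i))\,v_iv_i^T/m, \tag{15}$$

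the second in operator norm. With Lemma 2(c), the three numbers $\chi_i$, $\chi^{(i)}=\operatorname{tr}H_i^{-1}/m$ and $\chi=\operatorname{tr}H^{-1}/m\in(0,1]$ therefore differ by $o(1)$ in every $L^q$.

*Fluctuations.* Let $A$ be a linear map independent of pattern $i$, with $\|A\|_{HS}\le A_0$. Equation (14) and Lemma 2(a) give

$$|A(u-u^{(i)})|\prec A_0/m. \tag{16}$$

Put $\bar u=Eu$ and $\tilde u=u-\bar u$. The Efron–Stein inequality yields $E|A\tilde u|^2\le m^{-1+o(1)}\|A\|_{HS}^2$ for deterministic $A$. Consequently $\bar u\cdot\tilde u\to0$. The lower Hermite components of $\tilde u\cdot z$ also vanish, since they lie in a space of dimension $O(N^{k-1})$.

Let $F(w)=F_l(w\cdot z)$ and $B=F(\tilde u)F(\tilde u)^T$. For a unit vector $e$, the map $w\mapsto F(w)^Te$ has squared Hilbert–Schmidt norm at most $N^{k-l}$. So $\|EB\|_{op}\le N^{k-l}m^{-1+o(1)}$. The map $w\mapsto F(w)F(u^{(i)}-\bar u)^T$ has squared norm at most $CN^l$, and $|u-u^{(i)}|^2\prec1/m$. So (16) and Efron–Stein give $E\|B-EB\|_{HS}^2\le N^lm^{-1+o(1)}$. Both bounds vanish by (4), and $\tilde u$ is diffuse. The same argument with $A=(u^{(i)})^T$ gives $\operatorname{Var}|u|^2\to0$.

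*The mean.* Stationarity reads $u=-m^{-1}\sum_i\ell'(\kappa_*-t_i+v_i\cdot u)\,v_i$. Put $X=v_1\cdot\bar u$. By (15) and the monotonicity of $\psi$,

$$|\bar u|^2=-2T\,E[\psi(y_1,\chi^{(1)})X]+o(1)\le-2T\,E[\psi(y_1-X,\chi^{(1)})X]+o(1).$$

Condition on the other patterns. By Lemmas 2(b) and 3, the variables $t_1$, $v_1\cdot(u^{(1)}-\bar u)$ and $X$ are asymptotically independent, and $X$ is asymptotically centered. So $\bar u\to0$, and $u$ is diffuse.

*The equations.* Take a subsequence along which $|u|$ tends to a constant $r$. Put $Y_r=\kappa_*-t+rZ$ and $\langle\,\cdot\,\rangle=2\int_0^TE_Z[\,\cdot\,]\,dt$. The identity $\operatorname{tr}(H^{-1}H)=m$, with (15) and the Sherman–Morrison formula, gives

$$1=\chi+\frac1m\sum_i\chi^{(i)}\partial_y\psi(y_i,\chi^{(i)})+o(1)\quad\text{in }L^1.$$

Let $J(\chi)=1-\chi-\chi\langle\partial_y\psi(Y_r,\chi)\rangle$. Multiply the last display by $J(\chi)$, replace $J(\chi)$ with $J(\chi^{(i)})$ in the $i$th term, and average over pattern $i$ using Lemma 3. The result is $E\,J(\chi)^2\to0$.

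Now $\chi\partial_y\psi=2q/(1+2q)$, where $q\ge0$ solves $q+q^2=\chi T^7y_+$. So $J$ is continuous and strictly decreasing, with $J(0)=1$. Hence $\chi$ converges to its unique root, which is positive and which we also call $\chi$. Averaging the scalar product of the stationarity equation with $u$ gives $r^2=-\langle\psi\,(rZ-\chi\psi)\rangle$. Put $\Pi=\chi\psi(Y_r,\chi)\ge0$. After integration by parts in $Z$, the two equations become

$$\langle\Pi Z\rangle=r(1-\chi),\qquad\langle\Pi^2\rangle=r^2. \tag{17}$$

In particular $r>0$.

By (12), $\langle(Y_{r_*})_+^2\rangle\le r_*^2$, so Cauchy–Schwarz gives $\langle\Pi Y_{r_*}\rangle\le rr_*$. On the other hand $Y_{r_*}=\xi+\Pi+(r_*-r)Z$, with $\xi=\xi(Y_r,\chi)$. Substituting (17) and dividing by $\chi$, we find

$$T^7\langle\xi_+^3\rangle\le r(r_*-r).$$

Thus $r\le r_*$. The right side is less than $1$, so Hölder's inequality gives $\langle\xi_+^2\rangle\le(2T)^{1/3}T^{-14/3}\le T^{-4}$. With (15) and Markov's inequality, this is the last claim of the lemma.

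Finally $(Y_r)_+=\Pi+\xi_+$, so $|\langle(Y_r)_+^2\rangle^{1/2}-r|\le T^{-2}$. As $T\to\infty$, every limit point of $r$ solves the first equation of (12), and therefore equals $r_*$. ∎

### Satisfying every constraint

**Lemma 5.** *With probability tending to one there is a $w$ with $|w|\le2$ and $t_i-v_i\cdot w\ge\kappa_*-o(1)$ for all $M$ patterns.*

*Proof.* We use the main theorem of Section 2 of [16], with its parameters set to $p=16$, $\sigma=\lambda=4$ and $t=n^{1/4}$. It concerns independent vectors $v_1,\dots,v_n$ whose unit marginals have bounded sixteenth moments. Put $\varrho=\max|v_i|$ and let $S\le n$. Then, with probability at least $1-C/n$, every unit vector $\lambda$ with at most $S$ nonzero entries satisfies

$$\Big|\,\big|\textstyle\sum_i\lambda_iv_i\big|^2-\sum_i\lambda_i^2|v_i|^2\Big|\le C\big(\varrho^2/n+\varrho\,(nS)^{1/4}+(nS)^{1/2}\big).$$

Apply this to the patterns with $t\le T$, for any $2\le T\le2\sqrt m$. By Lemma 2, with probability $1-C/m$ we have $cm\le n\le CmT$ and $|v_i|^2/m\in[0.9,1.1]$ for all $i$. Take $S=\lfloor c'm/T\rfloor$ with $c'$ small. Then the matrix $G_{ij}=v_i\cdot v_j-\frac m2\delta_{ij}$ is nonnegative on $S$-sparse vectors.

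Let $\lambda$ be a probability vector, and $\lambda'$ the empirical distribution of $S$ independent draws from it. Then

$$0\le E\,\lambda'^TG\lambda'\le(1-1/S)\,\lambda^TG\lambda+m/S.$$

Consequently, for every such $\lambda$,

$$1+\big|\textstyle\sum_i\lambda_iv_i\big|\ge c_1\sqrt{m/T}\,|\lambda|. \tag{18}$$

Suppose that the violations $e_i=(\kappa-t_i+v_i\cdot w)_+$ of these patterns satisfy $|e|^2\le c_1^2mT^{-3}$. By the minimax theorem and (18),

$$\min_{|w'-w|\le1/T}\max_i\big(\kappa-\tfrac1T-t_i+v_i\cdot w'\big)\le\max_\lambda\Big[\lambda\cdot e-\tfrac1T\big(1+\big|\textstyle\sum_i\lambda_iv_i\big|\big)\Big]\le0.$$

So these constraints can all be met by moving $w$ by at most $1/T$ and lowering $\kappa$ by $1/T$.

We make this correction at the cutoffs $T_j=2^jT_0$, starting from $(\kappa_*,u)$ with $T_0$ large. The first correction fails with probability at most $C/T_0+o(1)$, by Lemma 4. Choosing the nearest admissible point makes the output of stage $j$ a function of the patterns with $t\le T_j$. By (9), the sum of its squared violations on the other patterns has mean at most $CmT_j^{-4}$. So the next correction fails with probability at most $C/T_j+C/m$.

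We stop when $T_j\ge\sqrt m$. By (9), the mean number of constraints still violated is then at most $C/m$. The total changes in $\kappa$ and $w$ are at most $2/T_0$, and the total failure probability is at most $C/T_0+o(1)$. Since $T_0$ is arbitrary, the lemma follows. ∎

At this point we know that the rescaled margin $\kappa_*$ can be reached, and that the auxiliary vector $u$ produces a Gaussian field near the decision surface. It remains to show that the SVM selects this vector.

## III. Results

### Large input dimension

**Theorem 1.** *Under (4) and (5), in probability,*

$$\frac MD\,\epsilon_g\to c_*,\qquad \frac MD\,p_0\|f\|_K\,\kappa_{\max}\to\kappa_*,\qquad \frac{M_{SV}}D\to1. \tag{19}$$

*The first limit also holds in mean.*

*Proof.* All statements below hold with probability tending to one.

*Step 1: the student is close to the teacher.* Let $|w|=R$. By Lemma 2(a,b) and the Paley–Zygmund inequality, $v\cdot w\ge cR$ has probability at least $c$ under $E_T$, for large $N$. Taking $T=cR$ gives

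$$(M/m)\,P(t<v\cdot w)\ge c'R-o(1),$$

uniformly in $w$.

Write $\hat g=\alpha f+w'\cdot z$. Suppose that $w'\ne0$ and $|w'|\ge\alpha hR$. Then $\hat g$ misclassifies every pattern with $t<v\cdot w$, where $w=Rw'/|w'|$. For a large constant $R$ this contradicts (6). Therefore $\hat g$ is a positive multiple of some $g_{\hat u}$ with $|\hat u|\le R$.

*Step 2: comparison with $u$.* Let $\hat\kappa=\min_i(t_i-v_i\cdot\hat u)$. For bounded $w$, condition (4) gives $\|g_w\|_K/\|f\|_K=1+O(h\mathcal K)\to1$. The SVM has the largest margin, so (8) and Lemma 5 imply $\hat\kappa\ge\kappa_*-o(1)$.

For fixed $T$, the penalty in (13) is then $o(1)$ at $\hat u$. Strong convexity gives

$$\tfrac12|\hat u|^2+o(1)=L(\hat u)\ge L(u)+\tfrac12|\hat u-u|^2\ge\tfrac12|u|^2+\tfrac12|\hat u-u|^2.$$

This says that $u\cdot\hat u\ge|u|^2-o(1)$. Let the cutoff in (13) grow slowly enough with $N$. By Lemma 4 we obtain a diffuse $u$ with $|u|\to r_*$ and

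$$\hat u=\theta u+w,\qquad w\perp u,\qquad\theta\ge1-o(1).$$

*Step 3: saturation.* Pass to a subsequence along which $\hat\kappa\to\kappa\in[\kappa_*,\infty]$, $\theta$ converges, and $v\cdot w$ converges under $E_T$ to a symmetric variable $W$. By Lemmas 2(b) and 3, for each fixed $T$,

$$\tfrac Mm\,P_x(t\le T,\ t<\hat\kappa+v\cdot\hat u)\to2E\min\{T,(\kappa+\theta r_*Z+W)_+\}, \tag{20}$$

with $W$ independent of $Z$. The left side is at most $M\epsilon_1/m\le1+o(1)$. Letting $T\to\infty$ and using (12), we get

$$E(\kappa+\theta r_*Z+W)_+\le\tfrac12=E(\kappa_*+r_*Z)_+.$$

The function $E(\kappa+rZ)_+$ is strictly increasing in $\kappa$ and in $r$, and strictly convex in $\kappa$. Since $\kappa\ge\kappa_*$, $\theta\ge1$ and $EW=0$, Jensen's inequality forces $\kappa=\kappa_*$, $\theta=1$ and $W=0$. By Lemma 2(b), $|\hat u-u|\to0$.

*Step 4: the three limits.* The margin is $h\hat\kappa/\|g_{\hat u}\|_K$, which gives the second limit.

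The right side of (20) now tends to $1$ as $T\to\infty$. Hence $M\epsilon_1/m\to1$. It also follows that the contribution of $t>T$ to $M\epsilon_1/m$, and so to $M\epsilon_g/m$, vanishes as $N\to\infty$ and then $T\to\infty$. Formula (20) with $\hat\kappa$ replaced by $0$ gives

$$M\epsilon_g/m\to2E(r_*Z)_+=c_*.$$

Uniform integrability gives convergence in mean.

Finally, removing a pattern changes $\hat g$ exactly when that pattern violates the margin of the machine trained on the others. So $E\,M_{SV}$ is $M$ times the mean of $\epsilon_1$ for $M-1$ examples, which is $(1+o(1))D$. Carathéodory's theorem, applied to the optimality conditions of (2), gives $M_{SV}\le D$. The third limit follows. ∎

We next show that (5) holds for random teachers. Let

$$G(x)=\binom Nk^{-1/2}\sum_{i_1<\dots<i_k}\zeta_{i_1\dots i_k}\,x_{i_1}\cdots x_{i_k},$$

with independent standard Gaussian coefficients $\zeta$.

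**Proposition 1.** *Let $f_0$ be any sequence of polynomials of degree at most $k$ with bounded norm, independent of $\zeta$. For every $\epsilon>0$ there are $C_0,c_0$ such that, for large $N$ and with probability at least $1-\epsilon$, the teacher $f=(f_0+G)/\|f_0+G\|$ satisfies (5) in every $\mathcal V$ that contains it.*

*Proof.* For unit vectors $e,e'$, the Gaussian variable $e^TF_l(G)e'$ has variance $O(N^{-k})$. A union bound over nets gives $\|F_l(G)\|_{op}=O(N^{-1/2})$ with probability tending to one. So $G$ is diffuse. Also $\|G\|\to1$ and $E_x[f_0G]\to0$, so $\varsigma=E_x[fG]\ge c$.

Choose $k$ disjoint blocks $J_1,\dots,J_k$ of $\lfloor N/k\rfloor$ coordinates. Condition on $x$ and on all the coefficients except those with one index in each block. The derivatives $\partial_i(f_0+G)$, $i\in J_1$, are then independent Gaussian variables of variance $\binom Nk^{-1}\prod_{l\ge2}|x_{J_l}|^2$. By Anderson's inequality, their means can only reduce the negative moments of their Euclidean norm. Hence

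$$E_\zeta E_x|\nabla(f_0+G)|^{-10}\le\binom Nk^5\big(E|x_{J_1}|^{-10}\big)^k\le C.$$

Markov's inequality gives the first condition of (5).

For the second, take any sequence of unit polynomials $g\perp f$ of degree at most $k$. Put $g'=g-(E[gG]/\varsigma)f$ and $f'=f-\varsigma G$. Both are asymptotically orthogonal to $G$. Moreover $1\le\|g'\|\le C$ and $E[g'^2\delta(f)]=E[g^2\delta(f)]$. By Lemma 3,

$$E[g'^2e^{i\theta f}]-e^{-\theta^2\varsigma^2/2}E[g'^2e^{i\theta f'}]\to0.$$

Integrating over $\theta$, with the domination (7), gives

$$E[g^2\delta(f)]=(2\pi\varsigma^2)^{-1/2}\,E\big[g'^2e^{-f'^2/2\varsigma^2}\big]+o(1).$$

The right side is bounded below, because $E[g'^2;|f'|>R]\le C/R\le\frac12$ for a large constant $R$. ∎

For these teachers $\mathcal K=O(1)$ in the usual machines, so Theorem 1 needs only $M/D\to\infty$.

For the kernel $(1+x\cdot x'/N)^k$, the norm $\|g\|_K^2$ is comparable to $\sum_jN^j\|A_j\|_{HS}^2$, where the $A_j$ are the symmetric tensors of monomial coefficients. Expanding Hermite polynomials in monomials takes traces. Each trace lowers the degree by two and multiplies the squared norm by at most $N$. So $\|g\|_K^2\le CN^k\|g\|^2$, while $\|f\|_K^2\ge cN^k$.

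For the machine (3) with $a\le1$, we have $\|g\|_K\le\|g\|/a$ and $\|f\|_K\ge c/a$. Take a teacher with independent Gaussian weights and a fraction $Q^*$ of its squared weight in the quadratic block, as in [5]. Proposition 1 applies whenever $a^2Q^*/(1-Q^*)$ is bounded below. This covers every fixed $Q^*>0$ for $a=1$, and the isotropic and purely quadratic teachers for $a=N^{-1/2}$.

The linear teacher, $Q^*=0$, is not regular. By rotation we may take $f=x_1$, and the $N$ features $x_1x_j$ vanish on its decision surface. Write $x=(x_1,x')$, and call the machine without these $N$ features the *reduced machine*. In it $f$ is regular, because $|\nabla f|=1$ and $z$ depends only on $x'$. From now on $z,m,h,t,v$ refer to the reduced machine, so $m=D-N-1$.

**Proposition 2.** *The limits (19) hold for the full machine (3) with $f=x_1$, provided $a\le1$, $N\to\infty$ and $aM/D\to\infty$.*

*Proof.* The reduced machine has $\mathcal K\le1/a$, so Lemmas 1–5 apply to it. Write $\hat g=x_1(\alpha+b\cdot x)+w\cdot z$, with $b=(b_1,b')$. If both points $(\pm x_1,x')$ are correctly classified, then

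$$|b_1x_1^2+w\cdot z|<|x_1|(\alpha+b'\cdot x').$$

By (6) this fails with probability at most $Ch$. So $\alpha>0$, and after rescaling to $\alpha=1$ we have $b'\to0$.

Let $x_1$ be uniform on $[-s,s]$. The $L^2$ and $L^4$ norms of the left side are then comparable to $|b_1|s^2+|w|$, while the right side is below $2s$ with probability $1-o(1)$. By Paley–Zygmund, $|b_1|s^2+|w|\le Cs$ whenever $se^{-s^2/2}\ge C'h$. Taking $s=2C'h$ gives $w=h\hat u$ with $\hat u$ bounded. Taking $s$ large gives $b_1\to0$. This replaces Step 1.

In Steps 2–4, $t$ is replaced by $t(1+b\cdot x)$ in the constraints of the student. The rescaled student has $K$-norm at least $1$, so again $\hat\kappa\ge\kappa_*-o(1)$. Its violations in (13) are at most $o(1)+T|b\cdot x^i|$. Chevet's inequality for Gaussian matrices gives $\sum_{i\le n}|b\cdot x^i|^3\le C|b|^3(n+N^{3/2})=o(m)$, so the penalty is again $o(1)$. Equation (20) is unchanged, because $b\cdot x\to0$ under $E_T$. Finally, $\hat\kappa\to\kappa_*$ and Lemma 5 force the $K$-norm to tend to $1$, which gives the margin. ∎

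### Fixed input dimension

For the machine (3), let $Q=a^{-2}\|A\|_{HS}^2/\|\hat g\|_K^2$ be the student's fraction of quadratic weight.

**Theorem 2.** *Fix $N\ge2$ and $a>0$, let $f=x_1$, and let $M\to\infty$. For the reduced machine, $M\epsilon_g$ converges in law to a variable $\mathcal E_N$ that does not depend on $a$. For the full machine,*

$$M\epsilon_g\Rightarrow\mathcal E_N+\mathcal G_N,\qquad Q\ln M\to\frac1{4a^2}\ \text{ in probability}, \tag{21}$$

*where $\mathcal G_N$ has the $\mathrm{Gamma}(N,1)$ law and is independent of $\mathcal E_N$. The means of $M\epsilon_g$ also converge, and $E\,\mathcal E_N/D\to c_*$ as $N\to\infty$.*

*Proof.* Write the student as $g=x_1(1+b\cdot x)+h\,w\cdot z$. Its norm is

$$\|g\|_K^2=1+q(b)+h^2\|w\cdot z\|_K^2,\qquad q(b)=a^{-2}\big(b_1^2+\tfrac12|b'|^2\big).$$

We must maximize $\Theta=\ln\kappa-\ln\|g\|_K$ subject to $t_i(1+b\cdot x^i)-v_i\cdot w\ge\kappa$. We build a candidate from two linear programs and check that it is optimal. Orders of magnitude are meant in probability.

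*Poisson programs.* Both programs have the form

$$\text{maximize }\kappa\ \text{ over }(\kappa,w)\in\mathbb R^{1+d}\quad\text{subject to }\kappa+v_i\cdot w\le t_i. \tag{22}$$

In the limit, the $t_i$ form an infinite Poisson process with a density. The marks $v_i$ are i.i.d. and symmetric, and charge no hyperplane through $0$. Each region $\{t\le R(1+|v|)\}$ has finite intensity.

Almost surely, $0$ is interior to the convex hull of finitely many $v_i$. So an optimum exists, and only finitely many constraints matter near it. Its multipliers satisfy $\sum\lambda_i=1$ and $\sum\lambda_iv_i=0$. Any $d$ marks are linearly independent, so at least $d+1$ multipliers are positive. The $t_i$ have a density, so at most $d+1$ constraints are active.

Thus there are exactly $d+1$ active constraints, with positive multipliers and independent rows $(1,v_i)$. Such a solution is unique and stable under small perturbations. Convergence of the point processes on the above regions therefore implies convergence in law of the solution, its multipliers and its active points. The smallest inactive slack stays bounded away from zero.

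*The inner patterns.* Call a pattern inner if $|x_1|\le M^{-1/2}$, and outer otherwise. The inner values $t_i$ have intensity increasing to $2m\,dt$ on $t>0$, with independent marks $(\tau,x')$. Let $(\kappa_0,w_0)$ solve (22) for them, with multipliers $\lambda_i$. Then $\kappa_0>0$. Define $\mathcal E_N$ as the limit in law of $m\,E_x|w_0\cdot z|$.

Put $\gamma=\sum_i\lambda_it_ix^i$. Its first coordinate is $O(h)$. The limit of its remaining part $\gamma'$ is nonzero almost surely. Indeed, for a given active set the $\lambda_i$ depend only on the marks, while the $t_i$ have a density. Let $e=-(0,\gamma')/|\gamma'|$.

*The outer patterns.* Condition on the inner patterns. Define $\rho$ by $M\,P(Z>\rho)=1$, so that $\rho^2\sim2\ln M$. Write each outer pattern as $x^j=(\rho+s_j/\rho)e+y_j$, with $y_j\perp e$.

We have $M\,P(Z>\rho+s/\rho)\to e^{-s}$. For $s<0$ this quantity is at most $e^{2|s|}$, since the Gaussian hazard rate is at most $\rho+1/\rho$ below $\rho$. So $(s_j,y_j)$ converges, on the required regions, to a Poisson process of intensity $e^{-s}ds$ with standard Gaussian marks in $\mathbb R^{N-1}$. This limit is independent of the inner patterns.

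Let $(\nu,\beta)\in\mathbb R\times e^\perp$ minimize $\nu$ subject to $\nu+\beta\cdot y_j\ge s_j$. Up to signs this is (22) with $d=N-1$. Call its multipliers $\omega_j$, and put

$$b_0=-\frac{\rho e-\beta}{\rho^2+\nu},\qquad\text{so that}\qquad 1+b_0\cdot x^j=\frac{\nu+\beta\cdot y_j-s_j}{\rho^2+\nu}.$$

Since $1/|b_0|=\rho+(\nu-|\beta|^2/2+o(1))/\rho$, we get

$$M\,P_x(1+b_0\cdot x<0)\Rightarrow\mathcal G_N:=e^{-\nu+|\beta|^2/2}. \tag{23}$$

To find the law of $\mathcal G_N$, apply the Mecke formula to the $N$ active points, and change variables by $s_j=\nu+\beta\cdot y_j$. The Jacobian and the optimality condition involve only the $y_j$. The probability that no other point violates the constraints is $e^{-\mathcal G_N}$. So $(\nu,\beta)$ has a density of the form $e^{-\mathcal G_N}e^{-N\nu}\varphi(\beta)$. Given $\beta$, the variable $\mathcal G_N$ thus has density proportional to $s^{N-1}e^{-s}$.

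*The candidate.* The two programs select $m+1+N=D$ patterns. For the inner and outer ones respectively, define the slacks

$$\sigma_i=t_i(1+b\cdot x^i)-v_i\cdot w-\kappa,\qquad \sigma_j=1+b\cdot x^j-(\kappa+v_j\cdot w)/t_j.$$

For a selected outer pattern, $x^j_1$ is a coordinate of $y_j$ and is bounded away from zero. So $(1+|v_j|)/t_j=O(h\rho^2)$. Up to terms of this size, the affine map $(\kappa,w,b)\mapsto\sigma$ is block triangular. Its diagonal blocks have bounded inverses, and its other block is bounded. Hence it has a bounded inverse. The candidate is the point $\sigma=0$, and it satisfies

$$b=b_0+O(h\rho^2),\qquad(\kappa,w)=(\kappa_0,w_0)+O(1/\rho).$$

*Feasibility.* There are $O(\sqrt M)$ inner patterns, so all of them have $|x|^2\le(1+o(1))\ln M$, and hence $1+b\cdot x\ge\frac14$. Those with $t\ge R(1+|v|)$, for large $R$, therefore satisfy their constraints. The remaining unselected inner patterns are $O(1)$ in number, and keep the positive slack they had in (22). Unselected outer patterns have $1+b\cdot x^j\ge c\rho^{-2}$, whereas $(\kappa+v_j\cdot w)/t_j=O(\rho^2M^{-1/2})$.

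*Optimality.* Summing the inner slacks with weights $\lambda_i$ gives $\kappa=\kappa_0+\gamma\cdot b-\sum_i\lambda_i\sigma_i$. Hence

$$d\Theta=-\frac1\kappa\sum_i\lambda_i\,d\sigma_i+\Big[\frac\gamma\kappa-\frac{\nabla q(b)}{2\|g\|_K^2}\Big]\cdot db+O(h^2)|dw|.$$

The vector $e$ is an eigenvector of $q$, and $b$ is parallel to $e$ up to $O(\rho^{-2})$. So the bracket equals $-c_2e+O(\rho^{-2})$, with $c_2=|\gamma'|/\kappa_0+o(1)$. Because $\sum\omega_j=1$ and $\sum\omega_jy_j=0$, its expansion in the selected outer patterns is

$$-(c_2/\rho)\sum_j(\omega_j+o(1))\,x^j.$$

Also $x^j\cdot db=d\sigma_j+O(h\rho^2)|d\sigma|$. All $D$ partial derivatives of $\Theta$ with respect to the slacks are therefore negative. So $g/(h\kappa)$ is a local minimum of the convex problem (2), and it equals $\hat g$.

*The limits.* First, $Q=(1+o(1))\,q(b)=(1+o(1))/(2a^2\rho^2)$, which is the second claim of (21).

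A new pattern is misclassified when $t(1+b\cdot x)\le v\cdot w$. Inner points with $1+b\cdot x<\frac14$ have probability $M^{-1/2-9/16+o(1)}=o(1/M)$. By dominated convergence, the other inner points contribute $2m\,E(v\cdot w_0)_++o(1)$ to $M\epsilon_g$. This gives $\mathcal E_N$.

Consider outer points with $|x|\le\ln M$; the others have probability $o(1/M)$. For them, the error event and the event in (23) can differ only where $|1+b_0\cdot x|\le M^{-1/3}$. This set has probability $M^{-4/3+o(1)}$. So the outer points contribute $\mathcal G_N$.

For the reduced machine the same verification applies with $b=0$ and no selected outer patterns. The means converge by (6). Finally, apply Theorem 1 to the reduced machine, with $M=M(N)$ so large that (4) holds and $|M\,E\epsilon_g-E\,\mathcal E_N|\le1$. This gives $E\,\mathcal E_N/D\to c_*$. ∎

## IV. Discussion

The two identities (12) explain why the constant is universal. The first is the condition for the margin $\kappa_*$ to be reachable with a Gaussian field. The second expresses the optimality of $\kappa_*$, and it also says that a new pattern violates the margin with probability $D/M$. By (6), no distribution of patterns allows more at leading order. An additional component of the student, Gaussian or not, would be independent of the Gaussian field and would increase this probability, so it cannot occur. For the same reason the fraction of support vectors, which bounds the mean error [1], overestimates it by the factor $1/c_*\approx1.998$.

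At finite size the Gaussian model of [5] is not exact. For a linear teacher it gives $\cos\pi\epsilon_g\le[1+\sigma^2Q/(1-Q)]^{-1/2}$, where $\sigma^2$ is the variance of its quadratic block. Together with (1), this implies $Q=O(M^{-2})$. The true machine has $Q\sim1/(4a^2\ln M)$. Its output is close to the product $x_1(1+b\cdot x)$, and it gains margin by bringing in the second hyperplane until that hyperplane touches the convex hull of the data. Independent Gaussian features allow no such factorization.

The second hyperplane rests on $N$ support vectors far from the origin, and it cuts off a region of mean probability $N/M$ to leading order. Formula (1) would assign $c_*N/M$ to the same $N$ features. As these features are a fraction $O(1/N)$ of the total, the effect is consistent with Proposition 2. Theorem 2 is a limit in $M$, and does not conflict with the simulations of [5].

Our results concern the slow end of the learning curve, and we do not treat the crossover at $M=O(D)$. The proofs give no rate of convergence in (19). They also leave out teachers that violate (5), other than the linear one. In particular, we have not covered the normalized quadratic mapping with fixed $0<Q^*<1$, for which the quadratic part of the teacher is nonzero but has vanishing variance.

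## V. Conclusion

We have determined the error, the margin and the number of support vectors of hard margin polynomial SVMs at large training sets, using the true distribution of the features. For regular teachers of any degree the error is $(c_*+o(1))D/M$. For randomly perturbed teachers and the usual kernels this holds as soon as $N$ and $M/D$ diverge, however large $M$ is. This proves the asymptotic law of [5] for these teachers and for the linear one, and extends it beyond quadratic machines. At fixed input dimension the correlations among the features matter: a quadratic machine learning a linear rule builds a spurious second hyperplane, which adds an independent $\mathrm{Gamma}(N,1)/M$ to its error.
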